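# Intrinsic localized modes in a model of PtCl beyond the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the multiphonon spectrum of a Peierls-Hubbard chain of weakly coupled Cl–Pt–Cl trimers, with the electrons and all Cl ions treated quantum mechanically. For heavy ions, every $N$-phonon level is proved to agree with a level of a Bose-Hubbard model. The error bound includes all nonadiabatic effects and does not depend on the chain length. It is small compared with the anharmonic shifts at any fixed ratio of phonon bandwidth to anharmonicity. For soft anharmonicity we deduce that intrinsic localized modes (ILMs) exist for every $N$, and we bound their dissociation energy from below. The red shift per phonon is convex in $N$, and any dispersion makes the red shift grow strictly faster than $N(N-1)$. An additional softening of high overtones therefore needs no nonadiabatic mechanism.

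---

This paper concerns the ILMs, or bound states of several phonons, of $[\mathrm{Pt(en)_2}][\mathrm{Pt(en)_2Cl_2}](\mathrm{ClO_4})_4$, called PtCl below. Its chains carry a strong charge density wave. Each Pt$^{4+}$ ion holds two Cl ions by short bonds, and long bonds to Pt$^{2+}$ ions link the resulting trimers. Resonant Raman scattering excites the symmetric stretch of a trimer. The overtones lie below multiples of the fundamental, which is the evidence for ILMs [1].

Kladko, Malek and Bishop [2] calculated these red shifts in the two-band Peierls-Hubbard model. They found the adiabatic potential of one Cl ion in a 12-site chain, with all other ions fixed, and quantized that ion. Their fit underestimates the shifts from $N=5$ on, and they suggested nonadiabatic effects as the cause. Fehske et al. [3] reproduced the shifts by nonadiabatic diagonalization of four sites with one phonon mode. Voulgarakis et al. [4] fitted them with a phenomenological chain carrying a fixed number of quanta, and found that localization increases with $N$. Further work is reviewed in [5].

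Rigorous results cover parts of the problem. Bound states are known for attractive lattice particles of conserved number [6]. Yarotsky [7] continued an isolated level of decoupled cells to a quasiparticle band under a small bounded coupling. For an ILM, this requires a coupling much weaker than the anharmonic shift. Stability of the gap is known for unbounded couplings [8,9], and harmonic clusters of eigenvalues are known uniformly in the dimension for certain scalar potentials [10]. To our knowledge, the anharmonic structure within such a cluster has not been derived for an extended electron-phonon system. We do so here, allowing hopping between cells that is much larger than the phonon energy.

The model is a ring of $L$ cells, each containing a trimer and a Pt$^{2+}$ site. The Pt ions are fixed, and $q_x\in\mathbb R^2$ denotes the Cl displacements in cell $x$. After a Jordan-Wigner transformation, with the matching boundary condition, the electronic space is a tensor product of finite-dimensional cell spaces. Put $\kappa^4=\hbar^2/M_{\rm Cl}$ in electronic units and measure energy in units of $\kappa^2$. Then

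$$
H=-\frac{\kappa^2}{2}\sum_x\Delta_{q_x}+\kappa^{-2}\mathcal V(q),\qquad
\mathcal V=\sum_xV(q_x)+\lambda\sum_xv(q_x,q_{x+1}).\tag{1}
$$

The matrix $V$ contains the site energies, the chemical potential, the Hubbard repulsion, the elastic energy, and the hopping and Coulomb terms of the short bonds. The electronic terms of the long bonds, and any springs between trimers, form $\lambda v$. Coulomb factors $1/R$ are smoothed at short distance. We fix an integer $N_*\ge2$ and assume only the following.

- **(A1)** $V$ and $v$ are smooth, real, symmetric and conserve the number of holes. They and each of their derivatives are $O(1+|q|^2)$.
- **(A2)** The lowest eigenvalue $\epsilon(q)$ of $V(q)$ is simple at $q=0$, with $\epsilon(0)=0$ and $\epsilon(q)\ge c|q|^2$.
- **(A3)** Let $\omega_1^2,\omega_2^2$ be the eigenvalues of the Hessian of $\epsilon$ at $0$, with mode 1 the Raman mode. The numbers $m_1\omega_1+m_2\omega_2\le N_*\omega_1$, for integers $m_i\ge0$, are distinct.

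Level crossings away from the minimum, such as the charge-transfer points reported in [2], are allowed.

We take $0\le\lambda\le\kappa^a$, where $a\in(0,1]$ is arbitrary and fixed, and we fix an integer $p\ge5/a$. Near $q=0$, one eigenvalue of $\mathcal V$ continues $\sum_x\epsilon(q_x)$. Let $E_{ad}(q)$ be its Taylor polynomial of degree $p$ in $\lambda$. This adiabatic potential has a uniform critical point $q_x=q^*=O(\lambda)$.

Let $W(y)$ be the change of $E_{ad}$ when one cell is displaced by $y$ from $q^*$. We use the normal coordinates of $W$ and write $\omega$ for its Raman frequency. Second-order perturbation theory for $-\frac12\Delta_\xi+\kappa^{-2}W(\kappa\xi)$ assigns to $n$ Raman quanta the excitation energy

$$
(\omega+\kappa^2\nu)n-\kappa^2\gamma\,n(n-1),\tag{2}
$$

which defines $\nu$ and $\gamma$. For a mirror-symmetric $W$ equal to $\omega^2y^2/2+F_2y^3/3+F_3y^4/4+\dots$ on the Raman axis,

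$$
\gamma=\frac{5F_2^2}{12\omega^4}-\frac{3F_3}{8\omega^2}.
$$

Finally, let $K_r=\partial_{q_x}\partial_{q_{x+r}}E_{ad}(q^*)$ for $r\ge1$, and put

$$
J_r=-\frac{(K_r)_{11}}{2\omega},\qquad \rho=\max_r\|K_r\|=O(\lambda).
$$

Only a bounded number of the $K_r$ are nonzero. Below, the constants $c,C,\delta>0$ and those implied by $O(\cdot)$ are independent of $L$, $\kappa$ and $\lambda$. An excitation energy is an eigenvalue minus the ground-state energy, counted with multiplicity.

**Theorem 1.** *Assume (A1)–(A3). There are $\kappa_0,L_0,\delta,C$ such that the following holds for $\kappa\le\kappa_0$, $L\ge L_0$, $1\le N\le N_*$ and each crystal momentum. The excitation energies of $H$ within $\delta/2$ of $N\omega$ correspond one to one, in increasing order, to the $N$-boson eigenvalues of*

$$
B=(\omega+\kappa^2\nu)\sum_xn_x-\sum_{x,\,r\ge1}J_r\,(b_x^\dagger b_{x+r}+{\rm h.c.})-\kappa^2\gamma\sum_xn_x(n_x-1)\tag{3}
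$$

*at that momentum, where $n_x=b_x^\dagger b_x$. Corresponding values differ by at most*

$$
C(\kappa^3+\lambda\kappa^2+\rho\kappa+\rho^2).\tag{4}
$$

Dispersion competes with anharmonicity when $\rho$ is of order $\kappa^2$. The error (4) is then $o(\kappa^2)$. All coefficients in (3) are determined by $E_{ad}$, so nonadiabatic effects do not enter the leading red shifts.

Let $E_N$ be the lowest excitation energy in the $N$th window.

**Theorem 2.** *Assume also that, as $\kappa\to0$, we have $\rho=O(\kappa^2)$, $|J_1|/\kappa^2\to j>0$, and $J_r/\kappa^2\to0$ for $r\ge2$. Let $\gamma$ now denote its value at $\lambda=0$, and suppose $\gamma>0$. Then, as $\kappa\to0$ and $L\to\infty$ in any manner,*

$$
\kappa^{-2}(NE_1-E_N)\to D_N\qquad(N\le N_*).
$$

*The sequence $D_N$, $N\ge1$, depends only on $j$ and $\gamma$. It has $D_1=0$ and $D_2=2\sqrt{\gamma^2+4j^2}-4j$, and $D_N/N$ is convex in $N$. Define $\sigma\in(0,1)$ by $\gamma=j(\sigma^{-1}-\sigma)$, and put $R_N=D_N/[N(N-1)]$ for $N\ge2$. Then*

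$$
R_{N+1}-R_N\ge\frac{\sigma D_2}{3N(N-1)}>0,\qquad \lim_{N\to\infty}R_N=\gamma,\tag{5}
$$

$$
D_N-D_m-D_{N-m}\ge m(N-m)D_2\qquad(0<m<N).\tag{6}
$$

By (6), $E_N$ lies below every dissociation threshold $E_m+E_{N-m}$, by an amount that survives as $L\to\infty$. In this sense an $N$-phonon ILM exists however large $j/\gamma$ is. Freezing the other cells amounts to setting $j=0$, which gives a constant $R_N$ and misses the softening (5).

The main difficulty is that the terms we wish to neglect are extensive, while the shifts are of order $\kappa^2$. We first prove two general lemmas that deal with this.

Let each cell carry an operator $h\ge0$ with compact resolvent, a simple ground state $\Omega$ of energy zero, and a gap at least $\delta$. For an arc $X$ of the ring, including the whole ring, put

$$
H_X=\sum_{x\in X}h_x,\qquad G_X=|X|+H_X,\qquad H_0=\sum_xh_x.
$$

An interaction $\Phi=\sum_X\phi_X$ is a sum of quadratic forms on arcs, with norms

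$$
|\phi_X|=\|G_X^{-1/2}\phi_XG_X^{-1/2}\|,\qquad \|\Phi\|_b=\max_Xe^{b|X|}|\phi_X|.
$$

All interactions will be translation invariant, and all terms will conserve the hole number. A sector is a joint eigenspace of these two symmetries.

**Lemma 1.** *There are $b,c_*>0$, depending only on $\delta$, with the following property. Let $\Phi,\Psi$ be Hermitian, with $\|\Phi\|_b\le c_*$ and $\|\Psi\|_b\le\theta c_*$, where $0<\theta<1$. In each sector, the ordered excitation energies $e_i$ of $H_0+\Phi$ and $e_i'$ of $H_0+\Phi+\Psi$ satisfy*

$$
\frac{1-\theta}{1+\theta}\,e_i\le e_i'\le\frac{1+\theta}{1-\theta}\,e_i\qquad\text{for all }i\text{ and }L.
$$

*Proof.* Truncate each cell by a spectral projection of $h$ onto its lowest $d$ states. This does not increase the norms, and eigenvalues converge as $d\to\infty$ by the min-max principle. It therefore suffices to treat finite $d$. Put $H(z)=H_0+\Phi+z\Psi$ for complex $|z|<R=1/\theta$. Its local terms obey $|\phi_X(z)|\le2c_*e^{-b|X|}$.

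We first show that $Z_M(z)={\rm Tr}\,e^{-M\tau H(z)}$ has no zeros for large $M$, adapting the expansion of [8]. Given a small number $\alpha$, choose $\tau$ and $b$ with $e^{-\tau\delta}\le\alpha$ and $e^{1-b}\le\alpha$. Set $c_*=e^{-\tau}/4$. For a family $\mathcal A$ of arcs with union $A$, consider

$$
T(t)=\exp\Big[-\tau\Big(\sum_{x\in A}h_x+\sum_{X\in\mathcal A}t_X\phi_X(z)\Big)\Big],\qquad |t_X|\le r_X=\frac{e^{(b-1)|X|}}{2c_*}.
$$

At most $\ell$ arcs of length $\ell$ contain a given cell, and $\sum_\ell\ell e^{-\ell}<1$. The real part of the operator in parentheses is therefore at least $-|\mathcal A|$, so $\|T(t)\|\le e^{\tau|\mathcal A|}$.

Let $T_{\mathcal A}$ be the mixed difference of $T$ between $t_X=1$ and $t_X=0$ in all its variables. Cauchy's formula gives

$$
\|T_{\mathcal A}\|\le\prod_{X\in\mathcal A}\frac{e^\tau}{r_X-1}\le\prod_{X\in\mathcal A}\alpha^{|X|}.
$$

By inclusion and exclusion,

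$$
e^{-\tau H(z)}=\sum_{\mathcal A}T_{\mathcal A}\otimes\bigotimes_{x\notin A}e^{-\tau h_x}.
$$

Split each $e^{-\tau h_x}$ into $|\Omega\rangle\langle\Omega|$ and a remainder of norm at most $\alpha$, and insert the result in $Z_M$. Call a point of $\mathbb Z_L\times\mathbb Z_M$ occupied if it belongs to an arc or carries a remainder. The other points carry rank-one projectors, so each term factorizes over the connected components $\Gamma$ of the occupied set.

If $\Gamma$ misses a time slice, its factor is bounded by the product of the operator norms. Otherwise $|\Gamma|\ge M$, and the trace costs an extra $d^L\le2^{|\Gamma|}$ for large $M$. Summing over all coverings of $\Gamma$ by arcs and remainders, we bound its weight by

$$
2^{|\Gamma|}\alpha^{|\Gamma|/2}\exp\Big[|\Gamma|\Big(\sqrt\alpha+\sum_{\ell\ge1}\alpha^{\ell/2}\Big)\Big]\le(4\sqrt\alpha)^{|\Gamma|}.
$$

The number of connected sets through a point grows at most exponentially with their size. For a small absolute constant $\alpha$, the Kotecký-Preiss criterion [11] thus gives $Z_M(z)\ne0$.

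The analytic functions $-(M\tau)^{-1}\ln Z_M(z)$ have real parts bounded below uniformly in $M$. For real $z$ they converge to the ground-state energy. By Vitali's theorem they converge on the disc to an analytic function $E_g(z)$. For any matrix $T$, $\limsup_M|{\rm Tr}\,T^M|^{1/M}$ is its spectral radius. Hence

$$
{\rm Re}\,E_g(z)=\min{\rm Re}\,{\rm spec}\,H(z).
$$

Now fix $\mu>0$ and let $A(z)$ be the restriction of $H(z)-E_g(z)+\mu$ to a sector. Its spectrum lies in the open right half-plane. The logarithm of the spectral radius of an analytic matrix function is subharmonic [12]. Applied to $\exp(\pm i\ln A(z))$, this shows that $\max|\arg{\rm spec}\,A(z)|$ is subharmonic. It is at most $\pi/2$ and vanishes for real $z$. The maximum principle in the upper half-disc gives

$$
\max|\arg{\rm spec}\,A(z)|\le\arg\frac{R+z}{R-z}.
$$

Near a real point $s$, the eigenvalues $e(z)$ of $A(z)$ can be chosen analytic, by Rellich's theorem. Setting $z=s+iy$ and letting $y\downarrow0$, we obtain

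$$
|e'(s)/e(s)|\le\frac{2R}{R^2-s^2}.
$$

The ordered eigenvalues are continuous and piecewise analytic in $s$. Integrating over $[0,1]$ and letting $\mu\to0$ proves the lemma. ∎

Thus an interaction of small norm $\eta$ may be dropped at a cost $O(\eta)$ in every bounded excitation energy.

We also need a standard estimate for local canonical transformations, of the kind used in [13]. Let $\Phi$ and $S=\sum_YS_Y$ have bounded range, and write ${\rm ad}\,\Phi=[\Phi,S]$. Suppose that commuting with any $S_Y$ multiplies the norm of a local term by at most $s$. A nested commutator of order $k$ lives on an arc of length $O(k+1)$. At most $C^{k+1}k!$ of them live on a given arc, since each new $Y$ must meet the previous support. Therefore, for any fixed $b$,

$$
\|{\rm ad}^k\Phi/k!\|_b\le C(Cs)^k\max_X|\phi_X|.\tag{7}
$$

The same count applies to the other local norms used below.

**Lemma 2.** *Suppose each eigenvalue of $H_0$ in $[0,\Lambda]$ is at distance at least $\delta$ from the rest of its spectrum. Let $Q_X$ project onto $H_X\le\Lambda$. Let $\Phi$ be Hermitian and of bounded range, and let its terms have zero vacuum expectation and satisfy*

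$$
|\phi_X|\le\eta,\qquad\|G_X^{-1/2}\phi_XQ_X\|\le\eta_1\le\eta.
$$

*Fix an integer $m$ and an eigenvalue $E\le\Lambda$ of $H_0$. For small $\eta$, the excitation energies of $H_0+\Phi$ within $\delta/2$ of $E$ agree, in order and in each sector, with the eigenvalues of $H_0+\Phi$ compressed to the eigenspace $H_0=E$. The error is $O(\eta_1^2+\eta^m)$, uniformly in $L$.*

*Proof.* On the orthogonal complement of the local vacuum, $G_X\le CH_X$. Hence Hermitian terms $\psi_X$ of bounded range that annihilate the local vacuum satisfy

$$
\pm\sum_X\psi_X\le C\max_X|\psi_X|\;H_0.\tag{8}
$$

Write $\phi_X=\phi_X^d+\phi_X^o$. Here $\phi_X^o$ consists of the matrix elements between unequal eigenvalues $E',E''$ of $H_X$ with $\min(E',E'')\le\Lambda$. Put $\eta_2=\max_X|\phi_X^o|\le C\eta_1$.

Dividing these elements by $E''-E'$ defines an anti-Hermitian $S_X$ with $[H_0,S_X]=-\phi_X^o$. The spectral separation gives

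$$
\|S_X\|+\|G_X^{1/2}S_XG_X^{-1/2}\|\le C\eta_2.
$$

This bound persists when $G_X$ is replaced by $G_Z$ with $Z\supset X$. So (7) applies with $s=C\eta_2$, and

$$
e^{-S}(H_0+\Phi)e^S=H_0+\Phi^d+\sum_{k\ge1}\Big(\frac{{\rm ad}^k\Phi}{k!}-\frac{{\rm ad}^k\Phi^o}{(k+1)!}\Big).
$$

By Lemma 1 we may drop the terms with $k>m$. The remaining new terms have bounded range and norm $O(\eta\eta_2)$.

Between two projectors $Q_Z$, a new term on the arc $Z$ is $O(\eta_1\eta_2)$. For $k\ge2$ this follows from its norm, which is $O(\eta\eta_2^2)$. For $k=1$ it follows from $Q_Z=Q_XQ_Z$, which places $Q_X$ next to $\phi_X$ in both halves of the commutator.

After subtracting vacuum expectations, we recover the hypotheses with $(\eta,\eta_1,\eta_2)$ replaced by $(C\eta,C\eta_1,C\eta\eta_2)$. By (8), the compression to $H_0=E$ has changed by $O(\eta_1^2)$. After $m$ such steps $\eta_2=O(\eta^m)$, and Lemma 1 lets us drop $\Phi^o$.

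The final operator $H_0+\Phi^d$ preserves each eigenspace of $H_0$ in $[0,\Lambda]$. By (8) it lies between $(1-C\eta)H_0$ and $(1+C\eta)H_0$. Its ground-state energy is therefore zero, and its levels near $E$ are exactly those of the block $H_0=E$. No level is close to $E\pm\delta/2$, so the numbers of levels in the window agree. ∎

**Proof of Theorem 1.** We remove electronic transitions between cells, solve one cell, and then apply Lemma 2.

Choose $r_0$ so that $\epsilon(q)$ is simple for $|q|\le2r_0$. Let $g(q)$ be a smooth real unit eigenvector there, and $P(q)$ its projector. Write $g_X,P_X$ for products over an arc, and $V_X,\epsilon_X$ for sums. Let $\chi_X$ be a product of smooth cutoffs, equal to 1 for $|q_x|\le r_0$ and to 0 for $|q_x|\ge2r_0$.

We construct $S(q)=\sum_{i=1}^p\lambda^iS_i(q)$ by induction. The coefficient of $\lambda^i$ in $e^{-S}\mathcal Ve^S$ is $[\sum_xV(q_x),S_i]+\sum_XM_X$. The matrices $M_X$ are fixed by the earlier steps, have bounded range and satisfy (A1). Choose

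$$
S_i=-\sum_X\chi_X\big[(V_X-\epsilon_X)^{-1}(1-P_X)M_XP_X-\text{transpose}\big].
$$

Where $\chi_X=1$, this cancels the part of $M_X$ that is off-diagonal with respect to $P_X$. Separating the scalars $\chi_X\langle g_X,M_Xg_X\rangle$ and summing over $i$, we get

$$
e^{-S}\mathcal Ve^S=\sum_xV(q_x)+\sum_X(f_X+Y_X)+\text{remainder}.\tag{9}
$$

Here $f_X$ is a scalar that is $O(\lambda)$ together with each derivative. The symmetric matrix $Y_X$ is $O(\lambda)(1+|q_X|^2)$, and $Y_XP_X=0$ when all $|q_x|\le r_0$. Both have bounded range. By (7), the remainder is an interaction of size $O(\lambda^{p+1})=O(\kappa^5)$ in the local norm $\sup_q\|M(q)\|/\sum_{x\in X}(1+|q_x|^2)$.

Applying (9) to $\bigotimes_xg(q_x)$ shows that $E_{ad}=\sum_x\epsilon(q_x)+\sum_Xf_X$ near zero. We use this formula to extend $E_{ad}$ and $W$ to all $q$. The implicit function theorem gives $q^*$, and (A2) gives $W(y)\ge c|y|^2$ for small $\lambda$. With $y_x=q_x-q^*=\kappa\xi_x$,

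$$
E_{ad}={\rm const}+\sum_xW(y_x)+\sum_{x,r}y_x\cdot K_ry_{x+r}+\sum_X\hat f_X.
$$

Here $\hat f_X$ is $f_X$ less its value at $q^*$, its one-cell increments and its bilinear Taylor terms. Thus $|\hat f_X|\le C\lambda|y_X|^2$. Also, $\hat f_X$ is a cubic form with coefficients $O(\lambda)$, up to an error $O(\lambda|y_X|^4)$.

Next consider the cell operator

$$
\tilde h=-\tfrac12\Delta_\xi+\kappa^{-2}\,[V(q)-\epsilon(q)+W(y)].
$$

Put $\Pi=P(q^*)$. For $|q|\le r_0$ we have $V-\epsilon\ge c(1-P)$ and $\|P-\Pi\|\le C|y|$. Elsewhere $|y|\ge r_0/2$. Hence

$$
\tilde h\ge c\,[-\Delta_\xi+|\xi|^2+\kappa^{-2}(1-\Pi)].\tag{10}
$$

By (10), states of bounded energy are precompact in $L^2(d\xi)$ as $\kappa\to0$, and their limits are $g(0)$ times a scalar function. Lower semicontinuity and min-max then bound each eigenvalue of $\tilde h$ below by the corresponding harmonic level, up to $o(1)$.

For each harmonic level in (A3) we use a Born-Oppenheimer trial function, as in [14]. Let $\varphi(\xi)$ be the second-order perturbative eigenfunction of $-\frac12\Delta_\xi+\kappa^{-2}W(\kappa\xi)$. It is a polynomial times a Gaussian. Set

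$$
u=g\varphi+\kappa^3(V-\epsilon)^{-1}(1-P)\Big[\nabla_qg\cdot\nabla_\xi\varphi+\frac\kappa2(\Delta_qg)\varphi\Big],
$$

cut it off smoothly to $|q|\le r_0$, and normalize it. The cutoff causes exponentially small errors.

The second term cancels the components orthogonal to $g$ that arise from differentiating $g$. Since $\langle g,\nabla g\rangle=0$, the component along $g$ is $\frac12\kappa^2|\nabla g(q^*)|^2g\varphi+O(\kappa^3)$. This shifts all levels equally. Thus $u$ solves the eigenvalue equation with residual $O(\kappa^3)$.

Together with the lower bound, this shows that exactly one eigenvalue lies near each of these levels. Its eigenvector is $u+O(\kappa^3)$ in the form norm. The Raman excitation energies are given by (2) up to $O(\kappa^3)$. Note also that $(1-P)u=O(\kappa^3)$.

Subtract the ground-state energy from $\tilde h$. Define $h$ by replacing these finitely many excitation energies with their harmonic values, computed from $W$. Then (10) holds with $1+h$ on the left. By (A3), $H_0$ satisfies the separation hypothesis of Lemma 2 with $\Lambda=N_*\omega$. Its eigenspace at $N\omega$ is spanned by products of Raman states with $\sum_xn_x=N$, and we identify it with the $N$-boson space.

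By (10), the remainder in (9) contributes an interaction of norm $O(\kappa^3)$ to $e^{-S}He^S$.

The transformed kinetic form is $\frac12\sum_x\|(\nabla_{\xi_x}+\kappa A_x)\psi\|^2$, where

$$
A_x=e^{-S}\nabla_{q_x}e^S=\sum_{k\ge0}\frac{{\rm ad}^k(\nabla_{q_x}S)}{(k+1)!}.
$$

By (7) in the $C^1$ norm, $A_x$ is a sum of real antisymmetric terms $A$ on arcs $X\ni x$, of size $C\lambda e^{-(b+1)|X|}$. Antisymmetry gives $\Pi_XA\Pi_X=0$, so

$$
A=A(1-\Pi_X)+(1-\Pi_X)A\Pi_X.
$$

Also $\|(1-\Pi_X)G_X^{-1/2}\|\le C\kappa$ by (10). Integrating by parts in the second piece, we find

$$
\kappa\,|\langle\nabla_{\xi_x}\psi',A\psi\rangle|\le C\kappa^2\|A\|_{C^1}\|G_X^{1/2}\psi'\|\,\|G_X^{1/2}\psi\|.
$$

The terms quadratic in $A_x$ have norm $O(\kappa^2\lambda^2)$. The whole kinetic correction thus has norm $O(\lambda\kappa^2)$.

Apart from $H_0$ and a constant, four kinds of terms are left. The last column of the table lists their matrix elements between Raman states with equal total numbers of quanta.

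| Term $\phi_X$ | $\lvert\phi_X\rvert$ | $\lVert G_X^{-1/2}\phi_XQ_X\rVert$ | Matrix elements |
|---|---|---|---|
| $\tilde h-h$ | $O(\kappa^2)$ | $O(\kappa^2)$ | $\kappa^2[\nu n-\gamma n(n-1)]+O(\kappa^3)$ |
| $\xi_x\cdot K_r\xi_{x+r}$ | $O(\rho)$ | $O(\rho)$ | $-J_r(b_x^\dagger b_{x+r}+{\rm h.c.})+O(\rho\kappa)$ |
| $\kappa^{-2}\hat f_X$ | $O(\lambda)$ | $O(\lambda\kappa)$ | $O(\lambda\kappa^2)$ |
| $\kappa^{-2}Y_X$ | $O(\lambda)$ | $O(\lambda\kappa^2)$ | $O(\lambda\kappa^2)$ |

The second column follows from (10) and the bound

$$
\pm Y_X\le C\lambda\sum_{x\in X}(1-\Pi_x+|y_x|^2).
$$

In the other columns we may replace eigenvectors by products $u_X$ of trial functions, at a cost $O(\kappa^3)|\phi_X|$. Each $u$ is $g$ times a harmonic eigenfunction, up to $O(\kappa)$ in every polynomially weighted norm. This gives the second and third rows, because a cubic form has no matrix elements between harmonic states of equal parity. For the last row, $Y_X=(1-P_X)Y_X(1-P_X)$ on the support of $u_X$. Hence

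$$
|\langle\psi,Y_Xu_X\rangle|\le C\lambda\kappa^3\cdot\kappa\,\|G_X^{1/2}\psi\|.
$$

All four kinds of terms are small. Lemma 1 therefore lets us drop the remainder and the kinetic correction, at a cost $O(\kappa^3+\lambda\kappa^2)$. Subtract vacuum expectations and apply Lemma 2 with

$$
\eta=C(\kappa^2+\lambda),\qquad\eta_1=C(\kappa^2+\rho+\lambda\kappa),\qquad m\ge3/a.
$$

Its error is bounded by (4). By the table and (8), the compression to $H_0=N\omega$ differs from $B$ by at most (4) in operator norm. ∎

**Proof of Theorem 2.** Let $-D_N$ be the bottom of the spectrum of

$$
B_N=-j\sum_{i=1}^N\Delta_i-2\gamma\sum_{i<l}\delta_{x_i,x_l}
$$

on $\ell^2(\mathbb Z^N)$, where $\Delta_i$ is the lattice Laplacian. By positivity, restricting to symmetric functions does not change $D_N$. By Theorem 1, the claimed limit follows if the ground-state energy on the ring tends to $-D_N$ for either sign of the hopping.

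On an open segment that sign is removed by a gauge transformation, so finitely supported trial states give the upper bound. For the lower bound, choose $N+1$ nearly equidistant sites $a_k$ on the ring. Normalize the functions $\min_i{\rm dist}(x_i,a_k)$ so that their squares sum to one. At least one of them is of order $L$ before normalization, so afterwards they change by $O(1/L)$ under a hop. Each localizes a state to an open segment. The IMS localization error is $O(L^{-2})$, which proves the limit.

For convexity we use the Gaussian moment representation familiar from the parabolic Anderson model [15]. On the ring, let $\zeta_1,\dots,\zeta_M$ be diagonal matrices with independent standard Gaussian entries. Put

$$
Z(\zeta)=\Big\langle1,\prod_{t=1}^Me^{\tau j\Delta}e^{\sqrt{2\gamma\tau}\,\zeta_t}\,1\Big\rangle.
$$

This is a positive combination of exponentials of linear functions, so $\ln Z$ is convex and Lipschitz. A theorem of Chen [16] states that $s^{-1}\ln\mathbb Ee^{sF(\zeta)}$ is convex in $s$ whenever $F$ is convex and has all positive exponential moments. Hence $N^{-1}\ln\mathbb EZ^N$ is convex in $N$.

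Gaussian integration gives

$$
\mathbb EZ^N=\Big\langle1,\big(e^{\tau j\sum_i\Delta_i}e^{\gamma\tau\sum_xn_x^2}\big)^M1\Big\rangle.
$$

With $\tau=\beta/M$ and $M\to\infty$, this tends to $e^{\beta\gamma N}\langle1,e^{-\beta B_N}1\rangle$. Take the logarithm, divide by $\beta N$, and let $\beta\to\infty$ and then $L\to\infty$. The ground state on the ring is positive, so the limit is $\gamma+D_N/N$. Convexity survives each limit.

Strictness comes from the three-body problem. For $N=2$, the positive function $\sigma^{|x_1-x_2|}$ solves the eigenvalue equation and gives $D_2=2j(1-\sigma)^2/\sigma$, which is the stated value. For $N=3$ take

$$
\psi=\sigma^{2(\max_ix_i-\min_ix_i)},
$$

which is square summable modulo translations. Direct substitution gives

$$
-\frac{B_3\psi}{D_2\,\psi}=
\begin{cases}
2+\sigma+\sigma^{-1}&\text{if all positions differ},\\
2+\frac32\sigma+\frac12\sigma^{-1}&\text{if exactly two coincide},\\
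3+3\sigma&\text{if all three coincide}.
\end{cases}
$$

Each value is at least $3+\sigma$. The variational principle yields

$$
D_3\ge(3+\sigma)D_2.\tag{11}
$$

Now put $d_N=D_N/N$ and

$$
I_N=N(N-1)(R_{N+1}-R_N)=(N-1)d_{N+1}-Nd_N.
$$

Convexity gives $I_N-I_{N-1}=(N-1)(d_{N+1}-2d_N+d_{N-1})\ge0$. By (11), $I_2=D_3/3-D_2\ge\sigma D_2/3$. This proves the inequality in (5).

Placing all bosons on one site, or dropping the kinetic term, gives

$$
\gamma N(N-1)-2jN\le D_N\le\gamma N(N-1),
$$

so $R_N\to\gamma$. Finally, since $R_N$ increases,

$$
D_N-D_m-D_{N-m}\ge2m(N-m)R_N\ge m(N-m)D_2.\qquad∎
$$

The ratio $3+\sigma$ in (11) runs from the single-cell value 3 to the value 4 of McGuire's continuum solution [17].

The hypotheses can be met within the Peierls-Hubbard model. Omit at first the Hubbard and Coulomb terms. Let the Pt hole levels lie $\Delta_0\in(0,4t_0]$ below the Cl levels, with the chemical potential just below the Pt levels. Let the short-bond hoppings $t=(t_1,t_2)$ depend linearly on the displacements. The lowest minimum then has two holes in the bonding orbital, with energy

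$$
k\,|t-(t_0,t_0)|^2-w(|t|)+{\rm const},\qquad w(r)=\sqrt{\Delta_0^2+4r^2},
$$

where $k>0$ is an elastic constant. At fixed $|t|$ this is smallest for $t_1=t_2>0$. Since $w'$ is concave, the minimum is unique and nondegenerate, and it lies at $r>\sqrt2\,t_0$. There

$$
w''''=48\Delta_0^2(16r^2-\Delta_0^2)/w^7>0,
$$

so $F_3<0$ and $\gamma>0$. Condition (A3) holds for generic $k$. These properties persist for small Hubbard and Coulomb terms. If $v$ contains the long-bond hopping and a spring between the Cl ions on either side of Pt$^{2+}$, then $J_1$ is of order $\lambda$ and $J_r=O(\lambda^2)$ for $r\ge2$. Taking $\lambda\propto\kappa^2$ realizes any $j>0$.

The convexity in Theorem 2 can be compared with experiment without fitting. We identify the lowest peak of each overtone with $E_N$, as is appropriate when the phonon band has its minimum at zero momentum. The relative red shifts $r_N=(NE_1-E_N)/E_1$ of Pt$^{37}$Cl, measured in [1] and tabulated in [3], are as follows.

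| $N$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $r_N$ (%) | 0.4 | 1.1 | 2.4 | 4.6 | 7.7 | 11.6 |
| $r_N/N-r_{N-1}/(N-1)$ (%) | 0.20 | 0.17 | 0.23 | 0.32 | 0.36 | 0.37 |

At leading order, a single oscillator gives a constant last row, whereas Theorem 2 gives a nondecreasing and nonconstant one. The measured row rises, apart from an initial dip that is within the rounding of $r_2$. This checks only the trend. Our constants have not been evaluated at the parameters of PtCl, where higher-order anharmonicity may also contribute.

In conclusion, we have derived the $N$-phonon levels of a nonadiabatic Peierls-Hubbard chain with an error bound independent of its length. For soft anharmonicity, ILMs exist for every fixed $N$ and every fixed ratio of dispersion to anharmonicity. Dispersion produces an additional softening at leading order, while nonadiabatic effects enter only at higher order. The results assume heavy Cl ions, fixed Pt ions and a given pattern of weakly coupled trimers. Releasing the Pt ions introduces acoustic phonons, and the ILM lifetimes in that case remain to be determined.

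---

[1] B. I. Swanson et al., Phys. Rev. Lett. **82**, 3288 (1999).

[2] K. Kladko, J. Malek and A. R. Bishop, arXiv:cond-mat/9907436.

[3] H. Fehske, G. Wellein, H. Büttner, A. R. Bishop and M. I. Salkola, arXiv:cond-mat/9910093.

[4] N. K. Voulgarakis, G. Kalosakas, A. R. Bishop and G. P. Tsironis, Phys. Rev. B **64**, 020301 (2001).

[5] R. A. Pinto and S. Flach, *Quantum discrete breathers*, arXiv:1003.0984.

[6] Sh. Kholmatov and Z. Muminov, arXiv:1408.4280.

[7] D. A. Yarotsky, arXiv:math-ph/0411042.

[8] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); arXiv:math-ph/0412040.

[9] S. Del Vecchio, J. Fröhlich, A. Pizzo and S. Rossi, arXiv:1908.07450 and arXiv:1908.07486.

[10] O. Matte and J. S. Møller, J. Funct. Anal. **220**, 243 (2005).

[11] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986). A polymer partition function is nonzero if, for every polymer $\Gamma$, the sum of $|{\rm weight}(\Gamma')|e^{|\Gamma'|}$ over polymers $\Gamma'$ incompatible with $\Gamma$ is at most $|\Gamma|$.

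[12] E. Vesentini, Boll. Un. Mat. Ital. (4) **1**, 427 (1968).

[13] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[14] G. A. Hagedorn, Ann. Inst. H. Poincaré A **47**, 1 (1987).

[15] R. A. Carmona and S. A. Molchanov, Mem. Amer. Math. Soc. **108**, no. 518 (1994).

[16] W.-K. Chen, arXiv:2311.08351, Theorem 1. Earlier cases, due to Auffinger and Chen and to Guerra, are cited there.

[17] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).
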